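# A short elementary proof that every matrix over a large finite field is a sum of two $k$th powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishore and Singh proved that if $q$ is large in terms of $k$ alone, then every square matrix over $\mathbb F_q$ is a sum of two $k$th powers. We give a complete proof, about a page long, for $q\ge (k^2+2)^2$. It rests on the fact that two companion matrices of the same size differ in only one column. It uses no character sums and no Weil-type estimate, even for $1\times1$ matrices.

## 1. Introduction

**Theorem.** *Let $k\ge1$ and let $q\ge(k^2+2)^2$ be a prime power. For every $n\ge1$, every $A\in M_n(\mathbb F_q)$ can be written as*
$$A=X^k+Y^k,\qquad X,Y\in M_n(\mathbb F_q).$$
*If $A$ is similar to a companion matrix, then $Y$ can be taken to have rank at most one.*

The first assertion is the main theorem of Kishore and Singh [6], with an explicit constant. There is no restriction on $n$ or on the characteristic, which may divide $k$.

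### Previous results

Small [11] proved the case $n=1$ for $q>(k-1)^4$. Kishore [4] showed that, for large $q$, two powers suffice when $n=2$ and three suffice for all $n$. The following papers obtain two powers for all $n$.

* **Kishore and Singh [6]** reduce to Jordan blocks over extension fields. They give separate constructions for non-nilpotent blocks, small nilpotent blocks and large nilpotent blocks. They use Weil's estimates for diagonal equations, and rely on [4] for $n=2$ and for characteristic $2$.
* **Kishore, Vasiu and Zhan [7]** obtain diagonalizable $X$ and $Y$ for $q\ge(k-1)^4+6k$. They quote a character-sum estimate for diagonal equations. Their matrix tools are conjugation to a prescribed diagonal, and triangular and block decompositions.
* **Breaz [2]** treats $q\ne2$ and $q^n>(k-1)^4$. He combines a decomposition of nonscalar matrices, obtained by Hessenberg completion, with an irreducible polynomial of prescribed trace, obtained from Weil's bound. Scalar matrices are treated separately.
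* **Kishore and Mallick [5]** prove Larsen's conjecture that it suffices for $q^{n^2}$ to be large. They use a theorem on sums of two conjugacy classes, together with Gauss sums.
* **Luo, Yang and Cao [8]** build on [5] to obtain invertible $X$ and $Y$ when $A\neq0$, $k\ge5$ and $q^n>(k-1)^2(k-2)^2+3k-1$.

### What is new

The contribution is a simpler proof of the Kishore–Singh theorem. Our constant is $(1+o(1))k^4$, as are the constants uniform in $n$ given by [2, 7, 8], but it is somewhat larger than theirs. We do not reprove their refinements, or Larsen's conjecture.

The idea is to let one summand have rank one. Write $C_f$ for the companion matrix of $f$. If $g$ has the same degree as $f$, then
$$C_f=C_g+(C_f-C_g),$$
and the second summand vanishes outside its last column. Such a matrix is a $k$th power as soon as its trace is a nonzero $k$th power. So we only need to choose the polynomial $g$, and this choice depends on nothing but the size and trace of $C_f$.

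This simplifies the earlier proofs in three ways.

1. After the rational canonical form, there is no further change of basis, block construction or matrix completion lemma.
2. One construction handles every companion matrix of size at least $2$, nilpotent or not, in every characteristic.
3. The only equation whose solutions must be counted is $x^k+y^k=c$ in $\mathbb F_q$ itself, and we count them from scratch.

We assume only textbook algebra: the rational canonical form, the Chinese remainder theorem, and the existence of finite fields and the cyclicity of their multiplicative groups. The rank-one assertion is a by-product that I have not seen stated before.

## 2. The proof

Let $F=\mathbb F_q$ with $q\ge(k^2+2)^2$. Let $H$ be the group of nonzero $k$th powers in $F$, and put $m=|H|$. An element has at most $k$ $k$th roots, so $m\ge(q-1)/k$.

**Lemma.** *For every $c\in F^\times$ there are at least three pairs $(x,y)\in H\times H$ with $x+y=c$. In particular, $|H|\ge3$.*

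*Proof.* Let $r$ be the number of such pairs. For $(a,b)\in F^2$, let $N(a,b)$ be the number of points $(x,y)\in H\times H$ with $ax+by=1$.

Each point of $H\times H$ satisfies this equation for exactly $q$ pairs $(a,b)$. Two distinct points satisfy it together for one pair if they are linearly independent, and for none if they are proportional. Summing over $(a,b)\in F^2$ therefore gives
$$\sum N=qm^2,\qquad \sum N^2\le qm^2+m^4 .$$
So $N$ has mean $\mu=m^2/q$, and
$$\sum (N-\mu)^2=\sum N^2-m^4\le qm^2 .$$

For each of the $m^2$ pairs $(a,b)$ with $ca,cb\in H$, the permutation $(x,y)\mapsto(cax,cby)$ of $H\times H$ shows that $N(a,b)=r$. Hence $m^2(r-\mu)^2\le qm^2$, and so $r\ge\mu-\sqrt q$. Since $k^2\le\sqrt q-2$,
$$\mu\ge\frac{(q-1)^2}{k^2q}>\frac{q-4}{\sqrt q-2}=\sqrt q+2 .$$
Thus $r>2$. $\square$

For a monic $f\in F[T]$ of degree $n\geq 1$, the companion matrix $C_f$ is the matrix of multiplication by $T$ on $F[T]/(f)$ in the basis $1,T,\dots,T^{n-1}$. Its first $n-1$ columns do not depend on $f$. Its bottom right entry is the sum of the roots of $f$, counted with multiplicity, which we denote by $\tau(f)$. We put $\tau(1)=0$.

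*Proof of the Theorem.* Being a sum of two $k$th powers is preserved by similarity and by direct sums. By the rational canonical form, we may assume $A=C_f$. For $n=1$ the result follows from the Lemma and $0=0^k+0^k$. So let $n\ge2$, and put $d=n-2$.

**Step 1.** *There is a monic $h\in F[T]$ of degree $d$, with at most one root in $F$, such that $T$ is a $k$th power modulo $h$.*

If $d=0$, take $h=1$. Otherwise let $\gamma$ generate $\mathbb F_{q^d}^\times$, and let $h$ be the minimal polynomial of $\gamma^k$ over $F$. Being irreducible, $h$ has at most one root in $F$. Since $k\le q$, the order of $\gamma^k$ is at least
$$(q^d-1)/k>q^{d-1}-1,$$
so $F(\gamma^k)=\mathbb F_{q^d}$. Hence $\deg h=d$, and $F[T]/(h)\cong\mathbb F_{q^d}$ with $T$ corresponding to the $k$th power $\gamma^k$.

**Step 2.** *There is a monic $g\in F[T]$ of degree $n$ such that $C_g$ is a $k$th power and $\tau(f)-\tau(g)\in H$.*

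Put $s=\tau(f)-\tau(h)$. Since $|H|\ge3$, we can choose $u\in H$ with $u\ne s$ and $h(u)\ne0$. The polynomial $(T-u)h$ has at most two roots in $F$. By the Lemma, we can therefore write
$$s-u=x+y,\qquad x,y\in H,$$
where $x$ is not one of these roots. Set
$$g=(T-x)(T-u)\,h .$$
Then $\tau(f)-\tau(g)=s-x-u=y$.

The three factors of $g$ are pairwise coprime, and $T$ is a $k$th power modulo each of them. By the Chinese remainder theorem, $T\equiv w^k \pmod g$ for some $w\in F[T]$. Since $g(C_g)=0$, we get $C_g=w(C_g)^k$.

**Step 3.** *The difference $D=C_f-C_g$ is the $k$th power of a matrix of rank one.*

The matrix $D$ vanishes outside its last column, and its bottom right entry is $y\ne0$. Hence $D^2=yD$, so $E=y^{-1}D$ is an idempotent of rank one. Write $y=\eta^k$ with $\eta\in F^\times$. Then $D=(\eta E)^k$, and
$$A=C_g+D=w(C_g)^k+(\eta E)^k. \qquad\square$$

## 3. Sources of the ingredients

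The statement of the Lemma is classical in substance; compare [11]. The variance computation in its proof is the one that Murphy and Petridis [9] use to prove Vinh's point–line incidence bound. Related quadratic identities are used to count points on trinomial curves in [1].

The use of the $k$th power of a primitive element in Step 1 appears in Breaz [2, Corollary 2.3].

Changing the characteristic polynomial of a companion matrix by a rank-one perturbation is the classical pole-placement device of control theory [12]. Companion matrices with matching traces have been used in other additive problems, for example in [3, 10].

Kishore and Singh [6] also use a companion matrix whose eigenvalues are distinct $k$th powers, in their treatment of small nilpotent blocks. All their eigenvalues lie in $\mathbb F_q$, which forces $q$ to grow with $n$. Here the factor $h$ can place all but two of the eigenvalues in an extension field, so the same bound on $q$ serves for every $n$.
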